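\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Deviation probabilities for global events in two dimensions:
a short proof via boundary occupation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collin and Popov recently estimated the deviation probabilities of monotone
global events, such as the covering of a disk, for the local times of
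independent excursions of the planar simple random walk. We give a short proof
of their two main theorems, under weaker hypotheses and with universal
constants. The main point is that the soft local time on a small disk can be
taken to be an average of the true occupation times on a surrounding circle.
The Harnack inequality and Kac's moment formula then control it in many disks
at once, so that neither empirical process theory nor a two-scale construction
is needed.
\\[.3cm]\textbf{Keywords:} simple random walk, global events, decoupling,
occupation times
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary 60G50; secondary 60F10, 60J55
\end{abstract}

\section{Introduction and main results}
\label{s_intro}

Let $\ell=(\ell(x),x\in\Z^2)$ be a field of local times with values in
$\Z_+=\{0,1,\ldots\}$, and attach to each finite $A\subset\Z^2$ an event~$E^A$
determined by the restriction of~$\ell$ to~$A$. Following Collin and
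Popov~\cite{CP26}, we say that the collection $\EE=(E^A)$ is \emph{global} if it
is translation invariant and $E^A$ implies~$E^{A'}$ whenever $A'\subset A$.
Throughout, $\EE$ is a global collection whose events are either all increasing
in~$\ell$ (such as ``every site of~$A$ is visited'') or all decreasing (such as
``no site of~$A$ is visited more than~$u$ times''). To treat both cases
together, we put $\sigma=1$ in the first and $\sigma=-1$ in the second.

The field is generated as follows. Write $\B(x,r)=\{y\in\Z^2:\|y-x\|\leq r\}$
and $\B(r)=\B(0,r)$, and let~$\partial A$ be the set of sites of~$A$ with a
neighbour outside~$A$. Under~$\IP_x$, let~$S$ be the simple random walk started
at~$x$, and let~$\tau_A$ and~$\tau^+_A$ be the first time $j\geq0$, respectively
$j\geq 1$, at which $S_j\in A$. For real $n\geq 1$ and $y\in\B(n)$, set
\[
 \es_n(y)=\IP_y\big[\tau_{\partial\B(en)}<\tau^+_{\B(n)}\big],\qquad
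 \Es_n=\sum_{y\in\B(n)}\es_n(y),\qquad \mu_n=\frac{\es_n}{\Es_n}.
\]
Thus $\mu_n$ is the relative harmonic measure, with support~$\partial\B(n)$.
An \emph{$n$-excursion} is a walk started from~$\mu_n$ and stopped
on~$\partial\B(en)$. Under~$\IP_n^{(j)}$, the field~$\ell$ counts the visits to
the sites of~$\B(n)$, time~$0$ included, made by~$j$ independent
$n$-excursions. We abbreviate
\[
 p_n(j)=\IP_n^{(j)}\big[E^{\B(n)}\big],
\]
which is a nondecreasing function of~$\sigma j$.

The typical behaviour on scale~$n$ is described by two thresholds:
\begin{align*}
 a_n&=\max\{j:p_n(j)\leq\tfrac17\},& b_n&=\min\{j:p_n(j)\geq\tfrac67\}
   &&\text{if }\sigma=1,\\
 a_n&=\min\{j:p_n(j)\leq\tfrac17\},& b_n&=\max\{j:p_n(j)\geq\tfrac67\}
   &&\text{if }\sigma=-1.
\end{align*}
Here $\min\emptyset=+\infty$, $\max\emptyset=-\infty$ and $\max\Z_+=+\infty$.
In the notation of~\cite{CP26}, the pair $(a_n,b_n)$ is $(k_n,k'_n)$ for
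increasing events and $(\underline k'_n,\underline k_n)$ for decreasing ones.
In both cases, for $j\in\Z_+$,
\begin{equation}
\label{thresholds}
 p_n(j)\leq\tfrac17\iff\sigma j\leq\sigma a_n,\qquad
 p_n(j)\geq\tfrac67\iff\sigma j\geq\sigma b_n .
\end{equation}

The first result says that an atypical occurrence of~$E^{\B(n)}$ has a Gaussian
cost.

\begin{theo}
\label{t_occur}
There are universal positive constants $c_0,c_1,c_2,\eps_0,n_0$ such that the
following holds for all $n\geq n_0$, all~$\EE$, and all $g\in\Z_+$.
\begin{itemize}
\item[(i)] Let $1\leq b_n<\infty$. Assume that $g<b_n$ if $\sigma=1$, and that
$g\leq\eps_0b_n$ if $\sigma=-1$. Then
\[
 p_n(b_n-\sigma g)\geq c_0\exp\Big(-c_1\frac{g^2}{b_n}\Big).
\]
\item[(ii)] Let $1\leq a_n\leq n^2$ and $g\leq a_n$. Assume that
\begin{equation}
\label{regularity}
 \sigma(a_n-a_{n/h})\leq\frac g2\qquad\text{for all }
 1\leq h\leq\frac{g}{10\sqrt{a_n}}.
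\end{equation}
Then
\[
 p_n(a_n-\sigma g)\leq\exp\Big(-c_2\frac{g^2}{a_n}\Big).
\]
\end{itemize}
\end{theo}

The second result concerns atypical failure. Its lower bounds involve the size
of the smallest set on which the failure can be seen,
\[
 \varrho_n=1\vee\min\{\diam A: A\subset\B(n),\ E^A\text{ fails}\}.
\]

\begin{theo}
\label{t_fail}
There are universal constants $C_0\in\R$, $\gamma_0>1$ and
$C_1,\tilde c,n_0>0$ such that the following holds for all $n\geq n_0$,
all~$\EE$, and all $g\in\Z_+$.
\begin{itemize}
\item[(i)] Let $k=a_n$ be finite, and let $1\leq r\leq n$. If $\sigma=1$, then
\[
 1-p_n(k+g)\geq\IP_n^{(k)}[\varrho_n\leq r]
 \Big(1-\frac{1}{1\vee(\ln\frac nr+C_0)}\Big)^{g}.
\]
If $\sigma=-1$, $\eps\in(0,1)$, $g\leq(1-\eps)k$ and $\gamma\geq\gamma_0$, then,
with $\Lambda=\ln\frac{en}{r}$,
\[
 1-p_n(k-g)\geq
 \Big(\IP_n^{(k)}[\varrho_n\leq r]
   -C_1\frac{n^2}{r^2}e^{-\gamma k/(2\Lambda)}\Big)
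 \Big(0\vee\Big(1-\frac{\gamma}{\eps\Lambda}\Big)\Big)^{g}.
\]
\item[(ii)] Let $1\leq b_n\leq n^2$ and $g\leq b_n$. Then
$1-p_n(b_n+\sigma g)\leq m^{-2}$ for every $m\in\N$ such that
\begin{equation}
\label{cond_m}
 m\leq\exp\Big(\tilde c\frac{g}{\sqrt{b_n}}\Big)
 \qquad\text{and}\qquad \sigma(b_{10mn}-b_n)\leq\frac g2 .
\end{equation}
\end{itemize}
\end{theo}

These statements contain Theorems~1.1 and~1.2 of~\cite{CP26}. Indeed,
Condition~L, which is assumed there, places $a_n$ and~$b_n$ between two positive
powers of~$\ln n$, and hence in $[1,n^2]$ for large~$n$. Also,
\eqref{regularity} is assumed there up to $h=(g/(10\sqrt{a_n}))^{1+\eps_2}$ with
$\eps_2>0$, and the ranges of~$g$ allowed there are contained in ours. We do not
revisit the applications or the Brownian version given in~\cite{CP26}.

Let us compare the proofs. Most of the work in~\cite{CP26}, whose proof is the
only one we know of, goes into the upper bounds. The excursions in small disks
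are coupled with independent ones by the soft local times of Popov and
Teixeira~\cite{PT15}. The soft local time is then estimated through regeneration
blocks, the H\"older regularity of entrance measures from~\cite{CP17},
bracketing entropy, and Bousquet's inequality, while the numbers of small
excursions are controlled separately. One application of these tools loses a
logarithm in the exponent, which is recovered by means of a second scale of
disks.

We keep the idea of the coupling, but run it in the real time of the walk. The
soft local time at a point of a small disk is then an average of the occupation
times on a surrounding circle. By the Harnack inequality, its largest deviation
in that disk is bounded by an $L^1$ norm of a harmonic function. By convexity,
the sum of these norms over all the disks is controlled by \emph{linear}
functionals of the occupation times, at the price of one choice of sign per
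disk. Kac's formula handles such functionals with no logarithmic loss. The
outcome is Proposition~\ref{p_decoupling}, which gives both upper bounds using
a single scale and without counting small excursions.

Several other ideas are borrowed. The coupling is also an instance of the random
time change representation of Markov chains \cite[Chapter~6]{EK86}. Our use of
harmonic averages is modelled on Sznitman's treatment of many boxes for the
Gaussian free field~\cite{S15}; see~\cite{S17} for occupation-time bounds and
Kac's formula in the related setting of random interlacements. For
Theorem~\ref{t_occur}~(i) we follow~\cite{CP26} (see also~\cite{BGP18}) in paying
for an unusual number of regeneration blocks, but we choose the blocks so that
their number is exactly independent of their contents. The minorization behind
this choice, and the concatenation of a geometric number of walks, have close
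analogues in Li's note~\cite{Li26} on dimensions $d\geq3$. Passing to a larger
disk in Theorem~\ref{t_fail}~(ii) is an idea of~\cite{CP26}. So are
Lemma~\ref{l_hit} and the short proof of Theorem~\ref{t_fail}~(i), which we
include for completeness. No result of~\cite{CP26} is assumed.

Below, $c$ and~$C$ are positive universal constants that may vary between
occurrences, and the constants in $O(\cdot)$ are universal too.
Section~\ref{s_prelims} develops the tools, and Section~\ref{s_proofs} derives
the theorems from them.

\section{Preliminaries: three tools}
\label{s_prelims}

\subsection{Green's function and hitting probabilities}
\label{s_green}

In this section $n$ is larger than a universal constant. Let~$G_n$ be the
(symmetric) Green's function of the walk killed on~$\partial\B(en)$. We use the
following textbook estimates \cite[Chapters~4 and~6]{LL10}:
\begin{align}
 G_n(x,y)&=\frac2\pi\ln\frac{n}{1\vee\|x-y\|}+O(1),
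   && x,y\in\B(n),\label{green}\\
 G_n(0,x)&=\frac2\pi\ln\frac{en}{\|x\|}+O(n^{-1}),
   && \tfrac n2\leq\|x\|\leq en,\label{green0}\\
 \IP_x\big[\tau_{\partial\B(en)}<\tau_{\B(n)}\big]
   &=\ln\frac{\|x\|}{n}+O(n^{-1}), && n<\|x\|\leq en.\label{ruin}
\end{align}
We also use the Harnack inequality \cite[Theorem~6.3.9]{LL10}: a nonnegative
function that is harmonic on $\B(x,n)$ varies by at most a universal factor on
$\B(x,0.9n)$.

Decomposing a walk from $w\in\B(n)$ at its last visit to~$\B(n)$ before it is
killed gives $\sum_yG_n(w,y)\es_n(y)=1$. Therefore the mean number of visits of
an $n$-excursion to~$w$ is
\begin{equation}
\label{mean}
 \sum_y\mu_n(y)G_n(y,w)=\frac1{\Es_n},\qquad w\in\B(n).
\end{equation}
Taking $w=0$ and using~\eqref{green0}, we obtain
\begin{equation}
\label{Es}
 \Es_n=\frac\pi2+O(n^{-1}),\qquad\text{and in particular }1\leq\Es_n\leq2 .
\end{equation}

\begin{lem}
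\label{l_hit}
There is a universal $C_0\in\R$ such that, if $r\geq1$ and $A\subset\B(n)$ has
diameter at most~$r$, an $n$-excursion visits~$A$ with probability at most
$1/(1\vee(\ln\frac nr+C_0))$.
\end{lem}

\begin{proof}
Call this probability~$\rho$, and fix $w\in A$. By~\eqref{mean} and the strong
Markov property at~$\tau_A$, we have $1\geq\rho\Es_n\min_{y\in A}G_n(y,w)$.
By \eqref{green} and~\eqref{Es}, the factor multiplying~$\rho$ is at least
$\ln\frac nr+C_0$.
\end{proof}

\subsection{An excursion as a geometric sum}
\label{s_geom}

\begin{lem}
\label{l_geom}
There is a universal $\delta\in(0,1]$ with the following property. Toss a coin
that shows heads with probability $\theta=1/(1+\delta)$, and let~$V_v$ be the
time of the $v$th head. There are i.i.d.\ nonnegative fields
$\ell^{(1)},\ell^{(2)},\ldots$, independent of the tosses, such that
$\ell^{(1)}+\cdots+\ell^{(V_v)}$ has law~$\IP_n^{(v)}$ for every $v\geq1$.
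\end{lem}

\begin{proof}
Write $B=\B(n)$ and $\Gamma=\partial\B(2n)$. The successive visits of an
$n$-excursion to~$B$ form a Markov chain with initial law~$\mu_n$, killing
probabilities~$\es_n(y)$, and transition probabilities
$Q(y,z)=\IP_y[\tau^+_B<\tau_{\partial\B(en)},\,S_{\tau^+_B}=z]$.
We claim that, for a universal $\delta\in(0,1]$,
\begin{equation}
\label{minor}
 Q(y,z)\geq\delta\es_n(y)\mu_n(z),\qquad y,z\in B.
\end{equation}
Fix $z\in\partial B$ and let
$f(x)=\IP_x[\tau_B<\tau_{\partial\B(en)},\,S_{\tau_B}=z]$. This function is
harmonic between $B$ and~$\partial\B(en)$, so the Harnack inequality, chained
along~$\Gamma$, gives $\max_\Gamma f\leq C\min_\Gamma f$. Cut a path escaping
from~$z$ at its last visit to~$\B(2n)$ and reverse the first piece. This gives
\[
 \es_n(z)=\sum_{x\in\Gamma}f(x)\es'(x),\qquad\text{where }
 \es'(x)=\IP_x\big[\tau_{\partial\B(en)}<\tau^+_{\B(2n)}\big].
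\]
The last-exit identity $\sum_{x\in\Gamma}G_n(0,x)\es'(x)=1$ and~\eqref{green0}
show that $\sum_{x\in\Gamma}\es'(x)\leq C$. Hence
$\min_\Gamma f\geq c\es_n(z)\geq c\mu_n(z)$. A walk escaping from~$y$ must
reach~$\Gamma$ before returning to~$B$, so
$Q(y,z)\geq\es_n(y)\min_\Gamma f$, and~\eqref{minor} follows.

Define a \emph{block} to be a Markov chain on~$B$ with initial law~$\mu_n$,
transition probabilities $Q(y,z)-\delta\es_n(y)\mu_n(z)$, and killing
probabilities $(1+\delta)\es_n(y)$. Concatenate independent blocks, tossing the
coin after each one and stopping at the first head. From~$y$, the resulting
chain stops with probability $\theta(1+\delta)\es_n(y)=\es_n(y)$, and moves
to~$z$ with probability
\[
 Q(y,z)-\delta\es_n(y)\mu_n(z)+(1-\theta)(1+\delta)\es_n(y)\mu_n(z)=Q(y,z).
\]
It is thus the chain of visits of one excursion. Taking for~$\ell^{(j)}$ the
local time of the $j$th block proves the lemma.
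\end{proof}

We will need to bound the probability of an unusual number of heads from below.
If~$H_J$ is the number of heads in the first~$J$ tosses, then for integers
$0\leq j\leq J$
\begin{equation}
\label{binomial}
 \min\big\{\IP[H_J\leq j],\IP[H_J\geq j]\big\}
 \geq\frac14\exp\Big(-\frac{(j-\theta J)^2}{\theta(1-\theta)J}\Big).
\end{equation}
To see this, change the probability of heads to $\theta'=j/J$. Both events then
have probability at least~$\frac12$, since an integer mean of a binomial law is
a median~\cite{KB80}. The likelihood ratio has second moment
$\big(1+\frac{(\theta'-\theta)^2}{\theta(1-\theta)}\big)^J$,
and~\eqref{binomial} follows from the Cauchy--Schwarz inequality.

\subsection{Decoupling by boundary occupation times}
\label{s_decoupling}

Let $r\geq1$, $m\in\N$ and $N=10mr$. Enumerate the grid
$\lceil6r\rceil\{0,\ldots,m-1\}^2$ as $x_1,\ldots,x_{m^2}$, and put
\[
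 B_i=\B(x_i,r),\qquad W_i=\partial\B(x_i,er),\qquad W=\bigcup_iW_i .
\]
Since $2e<6$ and $7\sqrt2<10$, the disks $\B(x_i,er)$ are disjoint and contained
in $\B(N)\setminus\partial\B(N)$. Suppose that independent $r$-excursions,
translated by~$x_i$, arrive at the times of a Poisson process of rate~$1$
on~$\R_+$. Let~$\ell_i^t$ be the local time on~$B_i$ of those that arrive by
time~$t$, with $\ell_i^t=0$ for $t<0$. We call $(\ell_i^t)_{t\in\R}$ a
\emph{Poisson field} on~$B_i$.

\begin{prop}
\label{p_decoupling}
There are universal positive constants $r_0,C_2,c_3$ such that the following
holds for $r\geq r_0$, $m\in\N$ and $v\in\Z_+$. One can couple a field~$\ell$ of
law~$\IP_N^{(v)}$, independent Poisson fields on $B_1,\ldots,B_{m^2}$, and
random variables $\Delta_i\geq0$, in such a way that
\begin{equation}
\label{sandwich}
 \ell_i^{\,v-\Delta_i}\leq\ell\leq\ell_i^{\,v+\Delta_i}
 \quad\text{on }B_i,\qquad i=1,\ldots,m^2.
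\end{equation}
Moreover, for every nonempty $I\subset\{1,\ldots,m^2\}$ and all $k,t>0$ with
$v\leq2k$ and $C_2k/r\leq t\leq k$,
\begin{equation}
\label{tail}
 \IP\Big[\frac1{|I|}\sum_{i\in I}\Delta_i>t\Big]
 \leq2^{|I|}\exp\Big(-\frac{c_3t^2}{k\ln(em^2/|I|)}\Big).
\end{equation}
\end{prop}

The logarithm in~\eqref{tail} equals~$1$ when~$I$ contains all the indices. This
is why one scale will be enough.

\begin{proof}
\emph{Step 1: the coupling.}
Run the~$v$ excursions one after another in continuous time, with
Exponential($1$) holding times. This affects neither the visit counts~$\ell$ nor
the Green's function. Let~$L(w)$ be the total time spent at $w\in W$.
By~\eqref{mean}, $\IE L(w)=v/\Es_N$.

For $y\in\partial B_i$ write $\mu(y)=\mu_r(y-x_i)$. Say that the walk, on leaving
$w\in W_i$, \emph{dives at~$y$} if it reaches~$B_i$ before returning to~$W_i$,
and does so at~$y$. By reversing the path, we see that this has probability
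\[
 q(y,w)=\IP_y\big[\tau_{W_i}<\tau^+_{B_i},\,S_{\tau_{W_i}}=w\big].
\]
Note that
\begin{equation}
\label{sum_q}
 \sum_{w\in W_i}q(y,w)=\IP_y\big[\tau_{W_i}<\tau^+_{B_i}\big]=\Es_r\mu(y).
\end{equation}
While at~$w$, the walk dives at~$y$ at rate~$q(y,w)$, and leaves without diving
at rate $1-\sum_yq(y,w)$. After a dive at~$y$, it moves as a simple random walk
from~$y$ to~$W_i$. These pieces of path contain all the visits to~$B_i$.

Take independent Poisson fields on the~$B_i$, and sort their excursions by
starting point. This gives independent Poisson processes~$\Pi_y$ on~$\R_+$, one
for each $y\in\partial B_i$ and each~$i$. The process~$\Pi_y$ has rate~$\mu(y)$,
and its points are marked by independent walks from~$y$ to~$W_i$. Give~$y$ a
clock, initially at~$0$, which advances at speed $q(y,w)/\mu(y)$ while the walk
is at $w\in W_i$ and stands still otherwise. When this clock reaches a point
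of~$\Pi_y$, let the walk dive at~$y$ and then follow the mark of that point.
Everything else is sampled from its conditional law using independent
randomness: the starting points, the departures without a dive, and the parts
of the path outside the marks.

By lack of memory, after each departure from a site of~$W$ the parts of
the~$\Pi_y$ that the clocks have not yet read are again independent marked
Poisson processes, independent of the past. So the dives have the correct rates
and continuations, and we have constructed~$v$ independent $N$-excursions.
At the end, the clock of $y\in\partial B_i$ shows
\begin{equation}
\label{clock}
 T(y)=\frac1{\mu(y)}\sum_{w\in W_i}q(y,w)L(w),
\end{equation}
and the marks used at~$y$ are exactly those of $\Pi_y\cap[0,T(y)]$.
Hence~\eqref{sandwich} holds with $\Delta_i=\max_{y\in\partial B_i}|T(y)-v|$.

\smallskip\noindent
\emph{Step 2: from the clocks to harmonic functions.}
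This step is deterministic. We fix~$L$, and~$\IE_z$ averages over an auxiliary
walk only. Let $\phi=L-v/\Es_N$ on~$W$, let~$\pi_i$ be the hitting distribution
of $\partial\B(x_i,2r)$ from~$x_i$, and set
\[
 h_i(z)=\IE_z\phi(S_{\tau_{W_i}}),\qquad Y_i=\sum_z\pi_i(z)|h_i(z)| .
\]
We show that, for a universal $C_3\geq1$,
\begin{equation}
\label{Delta_Y}
 \Delta_i\leq C_3\Big(Y_i+\frac vr\Big).
\end{equation}
On $\B(x_i,2r)$, the function $|h_i|$ is at most
$z\mapsto\IE_z|h_i(S_{\tau_{\partial\B(x_i,2r)}})|$. The latter is nonnegative,
harmonic in the interior of that disk, and equal to~$Y_i$ at~$x_i$. By the
Harnack inequality, $|h_i|\leq CY_i$ on $\B(x_i,3r/2)$. It follows that
\[
 f(z):=\IE_z\big[\phi(S_{\tau_{W_i}});\,\tau_{W_i}<\tau_{B_i}\big]
 =h_i(z)-\IE_z\big[h_i(S_{\tau_{B_i}});\,\tau_{B_i}<\tau_{W_i}\big]
\]
satisfies $|f|\leq CY_i$ on $\Gamma=\partial\B(x_i,3r/2)$. On this circle
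$\IP_z[\tau_{W_i}<\tau_{B_i}]\geq c$ by~\eqref{ruin}. Using the strong Markov
property at~$\tau_\Gamma$ twice, we get, for $y\in\partial B_i$,
\begin{align*}
 \Big|\sum_{w\in W_i}q(y,w)\phi(w)\Big|
 &=\big|\IE_y\big[f(S_{\tau_\Gamma});\,\tau_\Gamma<\tau^+_{B_i}\big]\big|\\
 &\leq CY_i\,\IP_y\big[\tau_\Gamma<\tau^+_{B_i}\big]
 \leq CY_i\,\IP_y\big[\tau_{W_i}<\tau^+_{B_i}\big].
\end{align*}
By \eqref{sum_q} and~\eqref{clock}, this says that
$|T(y)-v\Es_r/\Es_N|\leq CY_i\Es_r$. Now~\eqref{Delta_Y} follows from~\eqref{Es}.

\smallskip\noindent
\emph{Step 3: exponential moments.}
Let $\bar Y=|I|^{-1}\sum_{i\in I}Y_i$ and $\lambda>0$. Apply Jensen's inequality
for the product of the measures~$\pi_i$, and then the bound
$e^{|x|}\leq e^x+e^{-x}$ for each $i\in I$. This gives
\begin{equation}
\label{linearize}
 \IE e^{\lambda\bar Y}\leq2^{|I|}\max_{(z_i),(\xi_i)}
 \IE\exp\Big(\frac\lambda{|I|}\sum_{i\in I}\xi_ih_i(z_i)\Big),
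\end{equation}
where the maximum is over deterministic points $z_i\in\partial\B(x_i,2r)$ and
signs $\xi_i=\pm1$. Fix these, and define, for $w\in W$,
\[
 u(w)=\frac1{|I|}\sum_{i\in I}\xi_i\,\IP_{z_i}\big[S_{\tau_{W_i}}=w\big],
 \qquad\text{so that }\sum_w|u(w)|=1.
\]
Then $|I|^{-1}\sum_i\xi_ih_i(z_i)=\sum_wu(w)\phi(w)$ is a sum of~$v$ independent
copies of $X-\IE X$, where $X=\sum_wu(w)L_1(w)$ and~$L_1$ is the occupation time
of one excursion.

Let $x\in W$. A walk from~$z_i$ cannot visit~$x$ before~$\tau_{W_i}$, so
\[
 \sum_wG_N(x,w)|u(w)|=\frac1{|I|}\sum_{i\in I}G_N(z_i,x).
\]
The points~$z_i$ are at distance at least~$r/2$ from~$x$ and at least~$2r$ from
one another. Comparing areas, the $j$th closest of them to~$x$ is at distance at
least $r\sqrt j/4$. By~\eqref{green}, the corresponding value of~$G_N$ is at most
$C\ln(em^2/j)$. Since $|I|!\geq(|I|/e)^{|I|}$, averaging over $j\leq|I|$ yields
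\[
 \max_{x\in W}\sum_wG_N(x,w)|u(w)|\leq K:=C\ln\frac{em^2}{|I|}.
\]
We now use Kac's moment formula \cite[Theorem~3.3.2]{MR06}, which is obtained by
ordering the times in the $j$th power of a time integral and applying the
Markov property. Together with \eqref{mean} and~\eqref{Es}, it gives
\[
 \IE|X|^j\leq j!\sum_{w_0,\ldots,w_j}\mu_N(w_0)
 \prod_{l=1}^jG_N(w_{l-1},w_l)|u(w_l)|\leq j!\,K^{j-1}.
\]
So, for $\lambda K\leq\frac12$,
\[
 \ln\IE e^{\lambda(X-\IE X)}\leq\IE\big[e^{\lambda X}-1-\lambda X\big]
 \leq\sum_{j\geq2}\lambda^jK^{j-1}\leq2\lambda^2K .
\]
Since $v\leq2k$, \eqref{linearize} becomes
$\IE e^{\lambda\bar Y}\leq2^{|I|}e^{4k\lambda^2K}$.

Finally, take $C_2=4C_3$. By~\eqref{Delta_Y}, the event in~\eqref{tail} implies
that $\bar Y>t':=t/(2C_3)$. Markov's inequality with $\lambda=t'/(8kK)$ bounds
the probability of this by $2^{|I|}\exp(-t'^2/(16kK))$, which
proves~\eqref{tail}.
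\end{proof}

\section{Proofs of the main results}
\label{s_proofs}

Both upper bounds use Proposition~\ref{p_decoupling} in the same way, with
$0<g\leq k$ and $s:=g/\sqrt k$. Consider the events
\[
 F_i=\big\{\ell_i^{\,v+\sigma g/4}\in E^{B_i}\big\},\qquad i=1,\ldots,m^2.
\]
Since~$\EE$ is global and monotone, \eqref{sandwich} shows that
\begin{equation}
\label{implies}
 \big\{\ell\in E^{\B(N)}\big\}\cap\big\{\Delta_i\leq g/4\big\}\subset F_i .
\end{equation}
The events~$F_i$ are independent. In both applications we will have
$0\leq v+\sigma g/4\leq2k$. If~$\NN$ is a Poisson variable with this mean, then
translation invariance and Chebyshev's inequality give
\begin{equation}
\label{poisson}
 \IP[F_i]=\IE p_r(\NN),\qquad
 \IP\big[|\NN-\IE\NN|>g/4\big]\leq\frac{32}{s^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_occur}]
(i) Put $k=b_n$ and $v=k-\sigma g\geq1$. The case $g=0$ follows
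from~\eqref{thresholds}, so let $g\geq1$. In the notation of Lemma~\ref{l_geom},
let~$\psi(j)$ be the probability that $\ell^{(1)}+\cdots+\ell^{(j)}$ belongs
to~$E^{\B(n)}$. This is a nondecreasing function of~$\sigma j$, and
$p_n(j)=\IE\psi(V_j)$ for $j\geq1$. Let $J\geq k$ be an integer median of~$V_k$.
Then $\frac67\leq\IE\psi(V_k)\leq\psi(J)+\frac12$, and consequently
\begin{equation}
\label{lower}
 p_n(v)\geq\psi(J)\,\IP[\sigma V_v\geq\sigma J]
 \geq\tfrac5{14}\,\IP[\sigma V_v\geq\sigma J].
\end{equation}
The variable~$V_k$ has mean $(1+\delta)k$ and variance at most~$2k$. So
Chebyshev's inequality gives $|J-(1+\delta)k|\leq2\sqrt k$, and hence
$|\theta J-k|\leq2\sqrt k$.

We have $v\leq J$. This is clear if $\sigma=1$. If $\sigma=-1$, take
$\eps_0=\delta^2/9$; then $k\geq1/\eps_0$, and
$J-k\geq(\delta-2\sqrt{\eps_0})k\geq\eps_0k\geq g$.
The event in~\eqref{lower} contains $\{H_J\leq v-1\}$ if $\sigma=1$, and equals
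$\{H_J\geq v\}$ if $\sigma=-1$. Both $v-1$ and~$v$ lie within $g+3\sqrt k$
of~$\theta J$. By~\eqref{binomial}, that event therefore has probability at least
$c\exp(-Cg^2/k)$, as required.

\medskip
(ii) Put $k=a_n$ and $v=k-\sigma g$, and note that $s\leq\sqrt k\leq n$.
Let $\eta\leq\frac1{100}$ be a small universal constant. By~\eqref{thresholds},
$p_n(v)\leq\frac17$, which settles the case $s<1/\eta$. Otherwise, apply
Proposition~\ref{p_decoupling} with
\[
 m=\lfloor\eta s\rfloor,\qquad N=n,\qquad r=\frac{n}{10m}.
\]
We have $r\geq1/(10\eta)$ and $k/r\leq10\eta g$. So, for small~$\eta$, the
proposition applies with $t=g/8$, and
\begin{equation}
\label{average}
 \IP\Big[\frac1{m^2}\sum_{i=1}^{m^2}\Delta_i>\frac g8\Big]
 \leq2^{\eta^2s^2}e^{-c_3s^2/64}\leq e^{-cs^2}.
\end{equation}
Outside this event, at least half of the~$\Delta_i$ are at most~$g/4$.
By~\eqref{implies}, $E^{\B(n)}$ then forces at least half of the~$F_i$ to occur.

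If $|\NN-\IE\NN|\leq g/4$, then $\sigma\NN\leq\sigma k-g/2\leq\sigma a_r$, where
we used~\eqref{regularity} with $h=10m\leq s/10$. In that case
$p_r(\NN)\leq\frac17$. Thus~\eqref{poisson} gives
$\IP[F_i]\leq\frac17+32\eta^2\leq\frac16$. By independence, at least half of
the~$F_i$ occur with probability at most $2^{m^2}6^{-m^2/2}=(2/3)^{m^2/2}$.
Since $m\geq\eta s/2$, this and~\eqref{average} show that
$p_n(v)\leq2e^{-cs^2}$. Multiplying by the inequality $p_n(v)\leq\frac17$ and
taking square roots removes the factor~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_fail}]
(i) Sample~$k$ excursions. On $\{\varrho_n\leq r\}$, choose a set
$A\subset\B(n)$ of diameter at most~$r$ on which~$E^A$ fails. Adding or deleting
excursions that do not visit~$A$ preserves the failure of~$E^A$, and hence that
of~$E^{\B(n)}$. For $\sigma=1$, we add~$g$ independent excursions and conclude by
Lemma~\ref{l_hit}.

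For $\sigma=-1$, we delete~$g$ excursions, chosen uniformly without replacement;
what remains has law~$\IP_n^{(k-g)}$. Consider the nonempty sets of the form
$\B(x,3r)\cap\B(n)$ with $x\in\lceil r\rceil\Z^2$. There are at most
$C_1n^2/r^2$ of them, and one of them contains~$A$. By Lemma~\ref{l_hit}, the
number~$Z$ of excursions visiting a given such set is binomial, with success
probability at most~$C/\Lambda$. Hence $\IE e^Z\leq e^{2Ck/\Lambda}$, and
\[
 \IP[Z>\gamma k/\Lambda]\leq e^{-\gamma k/(2\Lambda)}
 \qquad\text{for }\gamma\geq\gamma_0:=4C+1 .
\]
So, outside an event of probability at most
$C_1n^2r^{-2}e^{-\gamma k/(2\Lambda)}$, no more than $\gamma k/\Lambda$
excursions visit~$A$. At least~$\eps k$ excursions are present before each
deletion. Given the past, each deletion therefore removes one that visits~$A$
with probability at most $\gamma/(\eps\Lambda)$. The second bound follows.

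\medskip
(ii) Put $k=b_n$ and $\bar p=1-p_n(k+\sigma g)$. We may assume that $m\geq2$.
Then $s\geq\tilde c^{-1}\ln m$ is large if~$\tilde c$ is small. Apply
Proposition~\ref{p_decoupling} with
\[
 r=n,\qquad N=10mn,\qquad v=k+\sigma\lfloor g/2\rfloor .
\]
Finite thresholds are integers, so~\eqref{cond_m} gives
$\sigma b_N\leq\sigma v$, that is, $p_N(v)\geq\frac67$. Since
$k/n\leq\sqrt k=g/s$, we may use~\eqref{tail} with $t=g/4$ and $|I|=1$.
As $\ln(em^2)\leq4\ln m$, for small~$\tilde c$ we get
\[
 \IP\big[\max_i\Delta_i>g/4\big]
 \leq2m^2\exp\Big(-\frac{c_3\ln m}{64\tilde c^{\,2}}\Big)\leq\frac17 .
\]
By~\eqref{implies}, all the~$F_i$ occur with probability at least~$\frac57$.

On the other hand, \eqref{poisson} shows that $\sigma\NN\leq\sigma k+g$ with
probability at least~$\frac12$, and in that case $p_n(\NN)\leq1-\bar p$.
So $\IP[F_i]\leq1-\bar p/2$, and by independence
\[
 \tfrac57\leq(1-\bar p/2)^{m^2}\leq e^{-\bar pm^2/2}.
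\]
We conclude that $\bar p\leq2m^{-2}\ln\frac75\leq m^{-2}$.
\end{proof}

\end{document}
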